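# The exact Novikov criteria for local martingales with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Novikov criterion deduces that a stochastic exponential is a uniformly integrable martingale from the law of a single functional, such as the quadratic variation. For the classical functionals of local martingales with jumps, we determine exactly which laws permit this deduction. For the predictable functional of Lépingle and Mémin, the answer is the divergence of an explicit series, which is strictly weaker than their 1978 condition. Their optional condition cannot be weakened at all. When the jumps are bounded below by some $a>-1$, the answer for the quadratic variations, for Kazamaki's functional and for their mixtures is a Kolmogorov integral test with an explicit variance. Sokol's optimal constants are the first-order term of this test.

## 1. Introduction

For $a\ge-1$, let $\mathcal M_a$ be the class of local martingales $M$ with $M_0=0$ whose nonzero jumps are at least $a$. The underlying filtered probability space is arbitrary and satisfies the usual conditions. Write $Z=\mathcal E(M)$, and let $\mu$ be the jump measure of $M$ and $\nu$ its compensator. We say that $Z$ is *UI* if it is a uniformly integrable martingale. Put

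$$h(x)=(1+x)\log(1+x)-x,\qquad \alpha(x)=\frac{h(x)}{x^2}=\int_0^1\frac{1-s}{1+sx}\,ds,\qquad \beta(x)=\frac{\alpha(x)}{1+x}.$$

Quotients are extended by continuity at $0$.

### 1.1 Known results

For continuous $M$, Novikov [12] proved that $Ee^{\langle M\rangle_\infty/2}<\infty$ makes $Z$ UI, and Kazamaki [7] gave a criterion in terms of $e^{M/2}$. One may subtract a Brownian lower function in the exponent; see Novikov [13], Kazamaki–Sekiguchi [8], Cherny–Shiryaev [2] and Ruf [16].

With jumps, the basic results are due to Lépingle and Mémin [11, Theorems III.1 and III.7]. Set

$$H=\tfrac12\langle M^c\rangle+h*\nu,\qquad H^\circ=\tfrac12\langle M^c\rangle+\Big(\log(1+x)-\frac{x}{1+x}\Big)*\mu .$$

Then $Z$ is UI if $\Delta M\ge-1$ and $Ee^{H_\infty}<\infty$, or if $\Delta M>-1$ and $Ee^{H^\circ_\infty}<\infty$. Protter and Shimbo [15] use the functional $\Pi=\frac12\langle M^c\rangle+\langle M^d\rangle\ge H$.

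Sokol [17] proved that in $\mathcal M_a$ it suffices to have an exponential moment of order one for

$$\tfrac12\langle M^c\rangle_\infty+\alpha(a)\langle M^d\rangle_\infty\qquad\text{or, if }a>-1,\qquad \tfrac12\langle M^c\rangle_\infty+\beta(a)[M^d]_\infty ,$$

and that these coefficients are optimal. Corrections of square-root order in the exponent appear in Okada [14] and, for nonnegative jumps, in Sokol's extension [18] of Krylov's condition [9]. Further sufficient conditions are in [6, 19].

Larsson and Ruf [10], and Chikvinidze [3] in the continuous case, characterize uniform integrability for a given $M$. Their conditions involve auxiliary processes and suprema over stopping times, and do not identify which laws of a functional suffice.

### 1.2 New results

Let $X$ be a process attached to $M$, such as $H$ or $\langle M\rangle$, and let $X^*=\sup_tX_t$. Let $F$ be a probability law on $[0,\infty)$, with tail $\bar F(t)=F((t,\infty))$.

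We say that **$F$ forces UI for $X$** in a given class if $Z$ is UI for every $M$ in that class for which $X$ is defined and $X^*$ has law $F$. The set of these laws is the best possible criterion based on the distribution of $X^*$.

**Theorem 1 (the Lépingle–Mémin functionals).** *Put*

$$t_n=\inf\{t\ge0:e^t\bar F(t)\le e^{-n}\},\qquad b(t)=\log\int e^{x\wedge t}F(dx)\quad(0\le t\le\infty).$$

*(a) $F$ forces UI for $H$ in $\mathcal M_{-1}$ if and only if*

$$\sum_{n\ge1}\frac1{1+b(t_n)}=\infty. \tag{1}$$

*(b) $F$ forces UI for $H^\circ$ in the class $\Delta M>-1$ if and only if $\int e^xF(dx)<\infty$.*

The predictable Lépingle–Mémin theorem is the case of (a) in which $b$ is bounded. As another example, a tail of order $\exp\{-t-\log t/(\log\log t)^\gamma\}$ satisfies (1) exactly when $\gamma\le1$.

**Theorem 2 (quadratic functionals, $a=-1$).** *In $\mathcal M_{-1}$:*

*(a) $F$ forces UI for $\langle M\rangle$ if and only if $\liminf_{t\to\infty}e^t\bar F(t)=0$.*

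*(b) If (1) holds, then $F$ forces UI for $\Pi$. The converse holds when $\bar F(t)=O(e^{-t})$.*

**Corollary.** *The condition $E[e^{X_\infty}(1+X_\infty)^{-\gamma}]<\infty$ guarantees that $Z$ is UI exactly in the following ranges: $\gamma<1$ for $H$ and $\Pi$; $\gamma\le1$ for $\langle M\rangle$; and $\gamma\le0$ for $H^\circ$.*

Now fix $a>-1$ and $\lambda,r,p,q\ge0$ with $\lambda+r>0$ and $\lambda+p+q>0$. Consider

$$X=\lambda M+r\langle M^c\rangle+p\langle M^d\rangle+q[M^d], \tag{2}$$

where $M$ is assumed locally square integrable if $p>0$. Define

$$\kappa_c=\frac1{2(\lambda+r)},\qquad \kappa_d=\frac{\alpha(a)}{\lambda+p+q(1+a)},\qquad \kappa=\max(\kappa_c,\kappa_d),$$

$$\sigma_c^2=\frac{(1-\kappa\lambda)^2}{\lambda+r},\qquad 
\sigma_d^2=\frac{(1+a)\big(a^{-1}\log(1+a)-\kappa\lambda-\kappa qa\big)^2}{\lambda+p+q(1+a)} .$$

Let $\sigma=\min\{\sigma_i:i\in\{c,d\},\ \kappa_i=\kappa\}$. This number is positive. Indeed, if $\kappa_c=\kappa$ then $\kappa\lambda\le\frac12$, and if $\kappa_d=\kappa$ then $\kappa(\lambda+qa)\le\alpha(a)<a^{-1}\log(1+a)$.

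For $\psi:[0,\infty)\to[-\infty,\infty)$ put

$$\psi_*(t)=\inf_{s\ge t}\psi(s),\qquad g(t)=\max\Big\{1,\frac{\psi_*(t)}{\sigma\sqrt t}\Big\},\qquad I_\sigma(\psi)=\int_1^\infty g(t)e^{-g(t)^2/2}\,\frac{dt}t .$$

**Theorem 3 (Novikov–Kazamaki functionals, $a>-1$).** *Let $X$ be given by (2).*

*(a) If $p=0$, assume that $F$ has an exponential moment of some positive order. Then $F$ forces UI for $X$ in $\mathcal M_a$ if and only if*
$$I_\sigma\big(\kappa t+\log\bar F(t)\big)=\infty .$$

*(b) Let $\Phi>0$ be nondecreasing. If $p=0$, assume that $\liminf_{t\to\infty} t^{-1}\log\Phi(t)>0$. Then $E\Phi(X^*)<\infty$ implies that $Z$ is UI for every $M\in\mathcal M_a$ if and only if*
$$I_\sigma\big(\kappa t-\log\Phi(t)\big)=\infty .$$

For instance, the function $\Phi(t)=\exp\{\kappa t-\gamma\sqrt{2t\log\log t}\}$, for large $t$, gives a valid criterion exactly when $\gamma\le\sigma$. For $-1<a\le0$ the constants are as follows.

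| $X$ | $\kappa$ | $\sigma$ |
|---|---|---|
| $\langle M\rangle$ | $\alpha(a)$ | $\sqrt{1+a}\,\log(1+a)/a$ |
| $[M]$ | $\beta(a)$ | $1/(1+a)$ |
| $M$ | $\alpha(a)$ | $\sqrt{1+a}\,(a-\log(1+a))/a^2$ |

Both functionals of [17] are covered, with $\kappa_c=\kappa_d=1$. No regularity of $F$ is required. Section 8 shows that the moment assumption for $p=0$ cannot simply be dropped.

The method of studying $\log Z$ under the changed measure is classical; see [10, 16]. Lemma 4 below is the tightness principle of Blanchet and Ruf [1]. The Poisson model in Section 7 is that of [17], with a different stopping rule.

## 2. Preliminaries

We use the general theory as in [5]. Positive constants $c,C$ may change from line to line. They never depend on the particular $M$ within a class. Write $L=\log Z$, and note that $L\le M$.

Suppose that $Z$ is UI, and let $Q=Z_\infty P$. The density of $Q$ is $Z_T$ on $\mathcal F_T$, and it is $Z_{S-}$ on $\mathcal F_{S-}$ when $S$ is predictable. Consequently

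$$Q(\inf_tL_t<-z)\le e^{-z},\qquad z\geq 0. \tag{3}$$

By Girsanov's theorem [5, III.3], $\tilde M^c=M^c-\langle M^c\rangle$ is a $Q$-local martingale, and the $Q$-compensator of $\mu$ is $\tilde\nu=(1+x)\nu$.

**Lemma 4.** *Let $\mathcal K\subset\mathcal M_{-1}$ be closed under stopping. Suppose that $Q(\sup Z>z)\le\varepsilon(z)$ for all those $M\in\mathcal K$ whose exponential is UI, where $\varepsilon(z)\to0$ as $z\to\infty$. Then $Z$ is UI for every $M\in\mathcal K$.*

*Proof.* Choose $\rho_k\uparrow\infty$ such that each $Z^{\rho_k}$ is UI. For every stopping time $T$,
$$E[Z_{T\wedge\rho_k};Z_{T\wedge\rho_k}>z]\le\varepsilon(z).$$
By Fatou's lemma, $E[Z_T;Z_T>z]\le\varepsilon(z)$. So $Z$ is of class (D). ∎

**Lemma 5.** *Let $X$ be any of the functionals above. Suppose that $M$ is constant after an a.s. finite stopping time $\tau$, that $Z$ is not UI, and that $P(X^*>t)\le C\bar F(t)$ for all $t\geq0$. Then $F$ does not force UI for $X$ in the jump class of $M$.*

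*Proof.* Multiply $M$ by an independent $\mathcal F_0$-measurable Bernoulli variable of small positive mean. We still have $EZ_\tau<1$, and now $X^*$ is stochastically dominated by $F$. With an independent uniform variable added to $\mathcal F_0$, the quantile coupling gives an $\mathcal F_\tau$-measurable $\Xi\ge X^*$ of law $F$.

After $\tau$, continue $M$ as an independent Brownian motion until $X$ reaches $\Xi$. This takes finite time. The new supremum of $X$ is $\Xi$, and $EZ_\tau<1$ is unchanged. ∎

Our counterexamples stop in finite time. To see that $Z$ is not UI, it is therefore enough to show that $E[Z_t;\tau>t]$ does not tend to $0$.

## 3. Proof of Theorem 1

In Sections 3 and 4, let $\psi(t)=t+\log\bar F(t)$. Then

$$e^{b(t)}=1+\int_0^te^{\psi(s)}ds,\qquad \psi(t+s)\le\psi(t)+s,\qquad b(t+s)\le b(t)+s. \tag{4}$$

### 3.1 Sufficiency in (a)

Assume (1). Every $t_n$ is finite, since otherwise $b(\infty)=\infty$ and almost all terms of (1) vanish. We apply Lemma 4 to the class defined by $P(H_\infty>t)\le\bar F(t)$ for all $t$. So let $M$ belong to this class, with $Z$ UI.

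Girsanov's theorem shows that

$$Y:=L-H=\tilde M^c+\log(1+x)*(\mu-\tilde\nu)$$

is a $Q$-local martingale. The integral exists because $(1+x)\min\{\log^2(1+x),|\log(1+x)|\}\le Ch(x)$.

For $k\ge1$ put

$$m_k=2^{k-1},\qquad u_k=t_{2^k}+1,\qquad S_k=\inf\{t:H_t\ge u_k\},\qquad y_k=Y_{S_k-}.$$

The times $S_k$ are predictable. The local martingale $Y^{(k)}=1_{[0,S_k)}\cdot Y$ is bounded below by $\inf L-u_k$, which is $Q$-integrable by (3). Hence $Y^{(k)}$ is a supermartingale closed by $y_k$. It follows that $(y_k,\mathcal F_{S_k-})$ is a $Q$-supermartingale, and that

$$E_Qy_k^+\le u_k+1,\qquad Q(\sup Y^{(k)}>z)\le(u_k+1)/z. \tag{5}$$

Changing measure on $\mathcal F_{S_k-}$ gives two estimates:

$$E_Qe^{-y_k}\le Ee^{H_\infty\wedge u_k}\le e^{b(u_k)}, \tag{6}$$

$$Q(S_k<\infty,\ y_k<m_k)\le e^{u_k+m_k}\bar F(t_{2^k})\le e^{1-m_k}. \tag{7}$$

We show that a supermartingale satisfying (6) is unlikely to keep up with the levels $m_k$. Put $c_k=b(u_{k+1})+k$. By (6), $E_Q(y_{k+1}+c_k)^-\le e^{-k}$. Fix $k_0$ and define

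$$\Gamma_k=\{y_j\ge m_j\text{ for }k_0\le j\le k\},\qquad v_k=E_Q\Big[\frac{y_k+c_k}{m_k+c_k};\Gamma_k\Big]\ge Q(\Gamma_k).$$

For $y\ge m>0$, the ratio $(y+c)/(m+c)$ is nonincreasing in $c\geq0$. Therefore

$$v_{k+1}\le\frac{E_Q[(y_{k+1}+c_k)^+;\Gamma_k]}{m_{k+1}+c_k}\le\Big(1-\frac{m_k}{2m_k+c_k}\Big)v_k+e^{-k}. \tag{8}$$

By (4), $2m_k+c_k\le2^{k+1}+b(t_{2^{k+1}})$, and so

$$\frac{m_k}{2m_k+c_k}\ge\frac18\min\Big\{1,\frac{2^{k+1}}{1+b(t_{2^{k+1}})}\Big\}.$$

The sum of the right side diverges, by (1) and Cauchy condensation. By (5), $v_{k_0}$ is bounded independently of $M$. Hence (8) gives $v_k\to0$ uniformly in $M$. From (7),

$$Q(S_k<\infty)\le v_k+\sum_{j\ge k_0}e^{1-m_j}.$$

As $k_0$ is arbitrary, $Q(S_k<\infty)\to0$ uniformly in $M$. Finally, (5) gives

$$Q(\sup L>z+u_k)\le Q(S_k<\infty)+(u_k+1)/z,$$

so Lemma 4 applies. ∎

### 3.2 Necessity in (a)

We use two building blocks.

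*Steady growth.* The process $M$ has drift $1$ and jumps by $-1$ at rate $1$. It is stopped at that jump. Until then, $L$ and $H$ both increase at rate $1$.

*The gamble $(w,\epsilon)$*, where $w>0$ and $0\le\epsilon<1$. At a predictable time, $Z$ is multiplied by $e^w$ with probability $\pi=(1-\epsilon)e^{-w}$; this is a win. Otherwise $Z$ is multiplied by $f=\epsilon/(1-\pi)\in[\epsilon,1]$, and $M$ is stopped. The multiplier has mean $1$, of which the win contributes $1-\epsilon$. Moreover,

$$\Delta H=(1-\epsilon)w+\epsilon\log f\le(1-\epsilon)w .$$

Thus a win raises $L-H$ by at least $\epsilon w$.

Suppose that the series (1) converges. Then $b(\infty)=\infty$, so $\bar F>0$ everywhere. For $j\ge1$ define $s_j$ by $b(s_j)=2^j$, and put

$$d_j=2^{j-1},\qquad \ell_j=1+\#\{n\ge1:t_n\le s_{j+1}\},\qquad \epsilon_j=(\ell_{j+1}-\ell_j)/d_j .$$

The $\ell_j$ are finite, and $\psi>-\ell_j$ on $[0,s_{j+1}]$. The difference $\ell_{j+1}-\ell_j$ counts the $n$ with $2^{j+1}<b(t_n)\le2^{j+2}$, so $\sum\epsilon_j<\infty$. Choose $j_0$ with $\sum_{j\ge j_0}\epsilon_j<\frac12$.

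Let $V_j$, $j\ge j_0$, be independent and $\mathcal F_0$-measurable, where $V_j$ has density proportional to $e^\psi$ on $[s_j+d_j,s_{j+1}]$. By (4), the normalizing constant is at least $e^{4d_j}-e^{3d_j}\ge e^{2d_j}$. Using (4) again,

$$P(t<V_j\le t+d_j)\le e^{\psi(t)-d_j}. \tag{9}$$

Run steady growth. At time $U_j=V_j-d_j$, play the gamble $(d_j,\epsilon_j)$. After a win, keep $M$ constant for a time equal to the jump of $H$, which is at most $d_j$, and then resume steady growth. Let $\tau$ be the time at which $M$ is stopped.

Before $\tau$, we have $H_t=t$ outside the pauses. We also have $L-H\ge0$, and $L_t-H_t\ge\ell_j-\ell_{j_0}$ for $t\ge s_j$.

Let $t\in[s_j,s_{j+1})$ with $j\ge j_0$. Condition on $(V_i)$ and apply Markov's inequality to $Z$.

- If $t\notin[U_j,V_j)$, then $H_\infty>t$ requires $\tau>t$. This has conditional probability at most $e^{-t-\ell_j+\ell_{j_0}}$.
- If $t\in[U_j,V_j)$, then $H_\infty>t$ requires $\tau\ge U_j$. This has conditional probability at most $e^{-U_j}\le e^{-t+d_j}$.

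With (9), this gives $P(H_\infty>t)\le(e^{\ell_{j_0}}+1)\bar F(t)$. For $t<s_{j_0}$, the tail $\bar F(t)$ is bounded below.

Finally, $\tau<\infty$ a.s., whereas $E[Z_{s_j};\tau>s_j]=\prod_{j_0\le i<j}(1-\epsilon_i)\ge\frac12$. Lemma 5 applies. ∎

### 3.3 Proof of (b)

Sufficiency is the optional Lépingle–Mémin theorem quoted in Section 1.1.

Suppose that $\int e^xF(dx)=\infty$. Choose bounded intervals $I_j$, $j\ge2$, such that

$$\inf I_2>4,\qquad \inf I_{j+1}>\sup I_j+2^{j+1},\qquad \int_{I_j}e^xF(dx)\ge e^{2^j}.$$

Let $V_j$ be $\mathcal F_0$-measurable, with law proportional to $1_{I_j}(x)e^xF(dx)$. Put $U_1=0$, $V_1=2$, and $U_j=V_j-2^j$ for $j\geq2$. At time $j$, play the gamble $(U_{j+1}-U_j,2^{-j})$.

A win increases $H^\circ$ by at most $U_{j+1}-U_j$. A loss increases it by $\log f-1+1/f\le2^j$. So $H^\circ_\infty\le V_j$ if gamble $j$ is lost. Given $(V_i)$, gamble $j$ is reached with probability at most $e^{-U_j}$. Therefore

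$$P(H_\infty^\circ>t)\le1_{\{t<2\}}+\sum_{j\ge2}E[e^{2^j-V_j};V_j>t]\le1_{\{t<2\}}+\bar F(t)\le C\bar F(t).$$

Some gamble is lost a.s., while $E[Z_j;\tau>j]\ge\prod_{i\geq1}(1-2^{-i})>0$. Lemma 5 applies. ∎

## 4. Proofs of Theorem 2 and the Corollary

**Theorem 2(a).** Since $Z^2=\mathcal E(2M+[M])$, the process $Z^2/\mathcal E(\langle M\rangle)$ is a nonnegative local martingale. Also $\mathcal E(\langle M\rangle)\le e^{\langle M\rangle}$.

Let $S=\inf\{s:\langle M\rangle_s\ge t+1\}$, a predictable time. Applying these facts to $1_{[0,S)}\cdot M$ gives $EZ_{S-}=1$ and $EZ_{S-}^2\le e^{t+1}$. By the Cauchy–Schwarz inequality,

$$1-EZ_\infty\le E[Z_{S-};S<\infty]\le\big(e^{t+1}\bar F(t)\big)^{1/2}.$$

This proves sufficiency.

If the limit inferior is positive, then $e^{-t}\le C\bar F(t)$ for all $t$. Steady growth has $Z_\infty=0$ and $P(\langle M\rangle_\infty>t)=e^{-t}$, so Lemma 5 applies.

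**Theorem 2(b).** Sufficiency follows from Section 3.1, because $H\le\Pi$.

Suppose that the series (1) converges and that $\psi$ is bounded above. Then $b(t)\le C+\log(1+t)$, so $\sum_n1/\log(2+t_n)<\infty$. Put $s_j=\exp(2^j)$, and define $d_j,\ell_j,\epsilon_j$ as in Section 3.2. Again $\sum\epsilon_j<\infty$.

Run steady growth. For $j\ge j_0$, interrupt it at independent $\mathcal F_0$-measurable times $U_j$, uniform on $[s_j,2s_j]$. From $U_j$, let $dM=\sqrt2\,dW$, with $W$ a Brownian motion. Resume steady growth when $Y_t=L_t-t$ has risen by $\ell_{j+1}-\ell_j$. Stop $M$ if, before that, $Y$ has fallen by $d_j$ or time $\sqrt{s_j}$ has elapsed. Then $\Pi_\infty$ equals the time $\tau$ at which $M$ is stopped.

On finite horizons $Z$ is a martingale, since $\langle M\rangle_t\le2t$. Under the changed measure there are no jumps, and during the Brownian phases $Y$ is a driftless Brownian motion with variance rate $2$. Phase $j$ therefore fails with probability at most $\epsilon_j+d_j^2/\sqrt{s_j}$, provided $\epsilon_j\le1$. For $j_0$ large, it follows that $E[Z_t;\tau>t]\ge\frac12$ for all $t$.

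Let $t\in[s_j,s_{j+1})$ with $j\ge j_0$. On $\{\tau>t\}$,

$$Y_t\ge\ell_j-\ell_{j_0}-d_j1_{\{0\le t-U_j\le\sqrt{s_j}\}}.$$

The event in the indicator has probability at most $s_j^{-1/2}=e^{-d_j}$. Markov's inequality, given $(U_i)$, yields

$$P(\tau>t)\le2e^{\ell_{j_0}-\ell_j-t}\le C\bar F(t).$$

Lemma 5 applies. ∎

**The Corollary.** The moment condition is equivalent to $\int_0^\infty e^{\psi(t)}(1+t)^{-\gamma}dt<\infty$.

If $0\le\gamma<1$, this gives $b(t)\le C+\log(1+t)$. Since $\psi>-n$ on $[0,t_n)$, it also gives $t_n^{1-\gamma}\le Ce^n$. Thus $b(t_n)\le Cn$, and (1) holds. For $\gamma=1$, the law with $e^{\psi(t)}=\log^{-2}(e+t)$ satisfies the moment condition. It has $b(t_n)\asymp e^{n/2}$, so (1) fails.

For $\langle M\rangle$, the condition with $\gamma\le1$ forces $\liminf e^\psi=0$, and $\psi=0$ is a counterexample when $\gamma>1$. For $H^\circ$ and $\gamma>0$, take $e^{\psi(t)}=1/(1+t)$. ∎

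## 5. An integral test for martingales

Kolmogorov's test is usually stated for boundaries $\sqrt t\,g(t)$ with $g$ nondecreasing. We need it when only the boundary itself is nondecreasing, so we include a proof by the usual second-moment method. Below, $B$ is a standard Brownian motion.

**Lemma 6.** *Let $\varphi(t)=\sqrt t\,g(t)$ be finite and nondecreasing on $[1,\infty)$, with $g\ge1$. Let $I=\int_1^\infty ge^{-g^2/2}\,dt/t$ and $A\in\mathbb R$.*

*(i) If $I<\infty$, then $g(t)\to\infty$, and a.s. $B_t\le\varphi(t)+At^{2/5}$ for all large $t$.*

*(ii) If $I=\infty$, then a.s. $B_t\ge\varphi(t)+At^{2/5}$ for arbitrarily large $t$.*

*Proof.* The function $A\min(t,t^{2/5})$ has a square-integrable derivative. By the Cameron–Martin theorem we may therefore take $A=0$.

Put $G(s)=g(e^s)$, $U_s=e^{-s/2}B(e^s)$ and $f(x)=xe^{-x^2/2}$. For $s\ge1$ and $0\le u\le G(s)^{-2}$, monotonicity of $\varphi$ gives $G(s-u)\le G(s)+1/G(s)$. Since $f$ decreases on $[1,\infty)$,

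$$\int_{s-G(s)^{-2}}^sf(G(u))\,du\ge c\,G(s)^{-1}e^{-G(s)^2/2}. \tag{10}$$

In particular, $I<\infty$ implies $G\to\infty$.

For $s\ge1$ let $J_s=[s-G(s)^{-2},s+G(s)^{-2}]$. Successively for $n=1,2,\dots$, choose a maximal family of intervals $J_s$ with $\lfloor G(s)^2\rfloor=n$ that are disjoint from each other and from those already chosen. Call the chosen centres $s_i$, and put

$$G_i=G(s_i),\qquad n_i=\lfloor G_i^2\rfloor,\qquad \pi_i=G_i^{-1}e^{-G_i^2/2}.$$

By maximality, for every $s\ge1$ there is an $i$ with

$$|s-s_i|\le3G_i^{-2},\qquad G(s)\ge\sqrt{n_i}. \tag{11}$$

By (10) and (11), $I<\infty$ if and only if $\sum\pi_i<\infty$. By (10), the terms with $s_i$ in a bounded set have finite sum.

(i) By the reflection principle, $U$ exceeds $\sqrt{n_i}$ within distance $3G_i^{-2}$ of $s_i$ with probability at most
$$2P\big(B_1>\sqrt{n_i}\,e^{-3/G_i^2}\big)\le C\pi_i .$$
Now use (11) and the Borel–Cantelli lemma.

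(ii) The events $E_i=\{G_i\le U_{s_i}\le G_i+1/G_i\}$ satisfy $P(E_i)\asymp\pi_i$. Take $j\ne i$ with $G_j\ge G_i$, and put $d=|s_i-s_j|\ge G_i^{-2}$. The correlation of $U_{s_i}$ and $U_{s_j}$ is $\rho=e^{-d/2}$.

If $\rho\le1/(2G_j^2)$, the bivariate normal density on the relevant rectangle is at most $C$ times the product density. Hence $P(E_i\cap E_j)\le CP(E_i)P(E_j)$.

For the remaining $j$, note that on $E_i$,

$$\frac{G_j-\rho U_{s_i}}{\sqrt{1-\rho^2}}\ge cG_j\sqrt{d\wedge1}-C .$$

The Gaussian tail bound gives $P(E_j\mid E_i)\le CG_j^{-4}(d\wedge1)^{-2}$. If $d\le1$, this is at most $CG_i^{-2}\int_{J_{s_j}}|s-s_i|^{-2}ds$. If $d>1$, it is at most $C\int_{J_{s_j}}e^{-|s-s_i|/2}ds$, because $G_j^{-2}<2e^{-d/2}$. The intervals $J_{s_j}$ are disjoint and avoid $J_{s_i}$, so these bounds sum over $j$ to at most $C$.

Thus, for every finite index set with $\Sigma=\sum P(E_i)\ge1$, we have $E(\sum1_{E_i})^2\le C\Sigma^2$. Hence $P(\bigcup E_i)\ge1/C$. Such index sets exist with all $s_i$ arbitrarily large. The event in (ii) therefore has positive probability, and it is a tail event. ∎

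We also use the Skorokhod–Strassen embedding [4, Theorem A.1]. Let $(\xi_n)$ be a martingale with $\xi_0=0$ whose increments are bounded in $L^4$. Let $V_n$ be the sum of its first $n$ conditional variances in its natural filtration. On an extension of the space, $\xi_n=B(\tau_n)$, where $\tau_n-V_n$ is a martingale with increments bounded in $L^2$. Hence $\tau_n-V_n=o(n^{2/3})$ a.s. The Borel–Cantelli lemma gives, for every $C$,

$$\sup_{|s-t|\le Ct^{2/3}}|B_s-B_t|=o(t^{2/5})\quad\text{a.s.} \tag{12}$$

So, whenever $V_n\asymp n$,

$$\xi_n=B(V_n)+o(n^{2/5})\quad\text{a.s.} \tag{13}$$

Let $\mathcal C(\sigma,\Lambda)$ be the class of discrete-time martingales starting at $0$ whose increments have conditional variance at least $\sigma^2$ and conditional fourth moment at most $\Lambda$. These properties pass to the natural filtration.

**Lemma 7.** *Suppose that $\psi(t)-t$ is nonincreasing and $I_\sigma(\psi)=\infty$. Then for every $n_0$,*

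$$\lim_{n_1\to\infty}\ \sup_{\xi\in\mathcal C(\sigma,\Lambda)}P\big(\xi_n\le\psi(n)+2n^{2/5}\text{ for }n_0\le n\le n_1\big)=0 .$$

*Proof.* Fix $\xi$, and put $\varphi(t)=\max\{\psi_*(t),\sigma\sqrt t\}$. By Lemma 6, $B(\sigma^2t)\ge\varphi(t)+4t^{2/5}$ for arbitrarily large $t$. For such $t$, choose $n$ with $V_n\le\sigma^2t<V_{n+1}$. The increments of $V$ lie in $[\sigma^2,\sqrt\Lambda]$, so $n\le t$. By (12) and (13), almost surely

$$\xi_n\ge\varphi(n)+3n^{2/5}\quad\text{for infinitely many }n. \tag{14}$$

For each $n$, choose $s\ge n$ with $\psi(s)\le\varphi(n)+1$, and let $m=\lceil s\rceil$. Then $\psi(m)\le\varphi(n)+2$.

Given the past at time $n$, the increment $\xi_m-\xi_n$ has mean $0$, variance at least $\sigma^2(m-n)$, and fourth moment at most $C(m-n)^2$. By Hölder's inequality its positive part has conditional mean at least $c\sqrt{m-n}$. By the Paley–Zygmund inequality, $\xi_m-\xi_n\ge c\sqrt{m-n}$ with conditional probability at least $c$. Also

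$$2m^{2/5}\le2n^{2/5}+c\sqrt{m-n}+C .$$

Let $E$ be the event that $\xi_m>\psi(m)+2m^{2/5}$ for some $m\ge n_0$. At every large $n$ as in (14), the conditional probability of $E$ is thus at least $c$. Lévy's zero–one law gives $P(E)=1$.

It remains to prove uniformity. The laws of the members of $\mathcal C(\sigma,\Lambda)$ are tight on $\mathbb R^{\mathbb N}$. They form a weakly closed set: the fourth-moment bound passes to limits by Fatou's lemma, and the other conditions pass by uniform integrability. The events in the lemma are closed and decrease in $n_1$. If the convergence were not uniform, a weak limit would therefore have $P(E)<1$, a contradiction. ∎

## 6. Sufficiency in Theorem 3

Replacing $X$ by $\kappa X$ replaces $\sigma^2$ by $\sigma^2/\kappa$ and $\psi(t)$ by $\psi(t/\kappa)$. This does not affect the test. **We assume from now on that $\kappa=1$.** In particular, $\lambda\le1$. Put

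$$\theta(x)=x^2\big(\lambda+p+q(1+x)\big),\qquad y(x)=\log(1+x)-\lambda x-qx^2,$$

and let $T_n=\inf\{t:X_t>n\}$.

The following comparison is the main step. Under $Q$, the variance of $L-X$ per unit of $X$ can fall below $\sigma^2$ only at the cost of a negative drift. That drift outweighs the fluctuation that is lost.

**Proposition 8.** *There are $\Lambda$ and $C$, depending only on $a,\lambda,r,p,q$, with the following property. If $M\in\mathcal M_a$ and $Z$ is UI, then an extension of $(\Omega,Q)$ carries a martingale $\xi\in\mathcal C(\sigma,\Lambda)$ such that*

$$Q\Big(\sup_{t<T_n}L_t>n-\xi_n+n^{2/5}\Big)\le Cn^{-2},\qquad n\ge1 .$$

*Proof.* **Step 1: large jumps.** Take $K>\max(a,1)$, and let $\chi=1_{\{x\le K\}}$ and $\bar\chi=1-\chi$. Put

$$J=\bar\chi\log(1+x)*\mu,\qquad G=\bar\chi x*\nu,$$
$$X''=\bar\chi(\lambda x+qx^2)*\mu+\bar\chi(px^2-\lambda x)*\nu .$$

Then $\frac14(2J-X'')=w*\mu-v*\nu$, where

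$$w=\bar\chi\big(\tfrac12\log(1+x)-\tfrac14(\lambda x+qx^2)\big),\qquad v=\tfrac14\bar\chi(px^2-\lambda x).$$

Fix $K$ so large that $(1+x)(e^w-1)\le v$. This is possible when $p>0$, because the left side is at most $(1+x)^{3/2}$. When $p=0$, the left side is asymptotic to $-x$, while $v\ge-x/4$.

Let $V=(e^w-1)*\tilde\nu$. Then $e^{w*\mu}/\mathcal E(V)$ is a positive $Q$-local martingale starting at $1$. It dominates $e^{w*\mu-v*\nu}$, because $0<\mathcal E(V)\le e^V\le e^{v*\nu}$. Hence

$$Q\big(\sup_t(2J_t-X''_t)>R\big)\le e^{-R/4}. \tag{15}$$

**Step 2: decomposition.** Define

$$N'=\lambda\tilde M^c+\chi(\lambda x+qx^2)*(\mu-\tilde\nu),\qquad A=(\lambda+r)\langle M^c\rangle+\chi\theta*\nu,$$

$$N=(1-\lambda)\tilde M^c+\chi y*(\mu-\tilde\nu),\qquad D=(\lambda+r-\tfrac12)\langle M^c\rangle+\chi(\theta-h)*\nu+G .$$

For $|f(x)|\le C(|x|\wedge1)$, Girsanov's theorem gives $f*(\mu-\nu)=f*(\mu-\tilde\nu)+xf*\nu$. Apply this to (2) and to $L=M-\frac12\langle M^c\rangle+(\log(1+x)-x)*\mu$. With $X'=N'+A$, the result is

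$$X=X'+X'',\qquad L=X'+N-D+J. \tag{16}$$

The processes $N,N',A$ have bounded jumps, and $d\langle N\rangle+d\langle N'\rangle\le C\,dA$. These two brackets are taken under $Q$. Since $\kappa=1$ and $\alpha$ decreases, $D$ is nondecreasing. We claim that

$$\sigma^2dA\le d\langle N\rangle+C\,dD,\qquad(\Delta A)^2\le C\Delta D. \tag{17}$$

On $[a,K]$, the function $(\theta-h)/x^2$ has derivative at least $c>0$. Its value at $a$ is positive unless $\kappa_d=1$. The function $(\sigma^2\theta-(1+x)y^2)/x^2$ is Lipschitz on $[a,K]$. If $\kappa_d=1$, it is nonpositive at $a$, because $\sigma\le\sigma_d$. In either case,

$$\sigma^2\theta\le(1+x)y^2+C(\theta-h)\quad\text{on }[a,K].$$

In the same way, $\sigma^2(\lambda+r)\le(1-\lambda)^2+C(\lambda+r-\frac12)$.

Write $\nu_t=\nu(\{t\}\times\cdot)$ and $\hat y_t=\int\chi(1+x)y\,d\nu_t$. Then

$$\langle N\rangle=(1-\lambda)^2\langle M^c\rangle+\chi(1+x)y^2*\nu-\sum_{t\le\cdot}\hat y_t^2 .$$

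Both $|\hat y_t|$ and $\Delta A_t$ are at most $C\omega_t$, where $\omega_t=\int\chi|x|\,d\nu_t\le K$. So (17) follows once we show that $\omega_t^2\le C\Delta D_t$.

The measure $\nu_t$ has mass at most $1$, and $\int x\,d\nu_t=0$. If $a\ge0$, it therefore vanishes. If $a<0$, then $\theta-h\ge cx^2$ on $[0,K]$, and

$$\omega_t\le2\int x^+d\nu_t\le2\Big(\int_{(0,K]}x^2d\nu_t\Big)^{1/2}+2\Delta G_t\le C\big(\sqrt{\Delta D_t}+\Delta D_t\big).$$

As $\omega_t\le K$, this proves (17).

**Step 3: the martingale $\xi$.** Let $S_k=\inf\{t:A_t\ge k\}$, and put

$$e_k=\big(\sigma^2-\langle N\rangle_{S_k}+\langle N\rangle_{S_{k-1}}\big)^+ .$$

Let $\eta_k$ be independent symmetric signs, independent of everything else. Define

$$\zeta_k=\sum_{j\le k}\sqrt{e_j}\,\eta_j,\qquad \xi_k=-N_{S_k}+\zeta_k .$$

On $\{S_k=\infty\}$ the limit $N_\infty$ exists, because $\langle N\rangle$ is bounded there.

Between $S_{k-1}$ and $S_k$, the brackets of $N$ and $N'$ grow by at most $C$. Their jumps are bounded. By the Burkholder–Rosenthal inequality, their oscillations over this interval have bounded conditional moments of every order. By the choice of $e_k$, we have $\xi\in\mathcal C(\sigma,\Lambda)$ in the filtration $\mathcal F_{S_k}\vee\sigma(\eta_1,\dots,\eta_k)$.

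Suppose that $S_k<\infty$. For $j\le k$, let $o_j=A_{S_j}-j\in[0,\Delta A_{S_j}]$. At most $C$ of these $S_j$ can coincide, so (17) gives $\sum_{j\le k}o_j^2\le CD_{S_k}$. It also gives

$$e_j\le\sigma^2o_{j-1}+C(D_{S_j}-D_{S_{j-1}}).$$

Hence $\sum_{j\le k}e_j\le C\sqrt{kD_{S_k}}+CD_{S_k}$. Since also $\sum_{j\le k}e_j\le\sigma^2k$,

$$\sum_{j\le k}e_j\le C\sqrt{kD_{S_k}}. \tag{18}$$

**Step 4: comparison.** Let $n$ be large and $R=n^{1/50}$. Outside an event of probability at most $Cn^{-2}$, the following hold for all $k\le2n$:

1. $X''_t\ge2J_t-R$ for all $t$;
2. $|N'_t|\le R\sqrt n$ for $t\le S_{2n}$;
3. $|N_t-N_{S_k}|\le R$ for $S_k\le t\le S_{k+1}$;
4. $|\xi_k-\xi_n|\le R\sqrt{|k-n|}$;
5. $|\zeta_k|\le R(\sum_{j\le k}e_j)^{1/2}$.

Item 1 is (15). Items 2–4 follow from the Burkholder–Rosenthal inequality with a sufficiently high moment and a union bound. Item 5 is Hoeffding's inequality, conditionally on $(e_j)$.

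Work on this event. If $S_{2n}<\infty$, then $X_{S_{2n}}\ge2n-R\sqrt n-R>n$. So $T_n\le S_{2n}$.

Fix $t<T_n$, and put $k=\lfloor A_t\rfloor<2n$ and $u=n+R-X'_t$. Item 1 gives $u\ge2J_t\ge0$. By (16),

$$L_t\le n+R-\tfrac12u-D_t+N_t .$$

Item 2 gives $|k-n|\le u+3R\sqrt n$. Items 3–5 and (18) then give

$$N_t\le-\xi_n+R+R\sqrt{u+3R\sqrt n}+CR(nD_t)^{1/4}.$$

By Young's inequality, $R\sqrt u\le\frac12u+\frac12R^2$ and $CR(nD_t)^{1/4}\le D_t+C'R^{4/3}n^{1/3}$. Therefore

$$L_t\le n-\xi_n+CR^{4/3}n^{1/3}\le n-\xi_n+n^{2/5}$$

for large $n$. Small $n$ are covered by increasing $C$. ∎

### Completion of the proof

We treat (a) and (b) together, with $\Psi=\bar F$ or $\Psi=1/\Phi$ respectively. Fix $C_0$, and consider the class of $M\in\mathcal M_a$ with $P(X^*>t)\le C_0\Psi(t)$ for all $t$. It is closed under stopping. In case (b), Markov's inequality puts the given $M$ in such a class.

Let $\psi(t)=(t+\log\Psi(t))^+$. Then $\psi(t)-t$ is nonincreasing, and taking the positive part has not changed the test, so $I_\sigma(\psi)=\infty$. Take $M$ in the class with $Z$ UI, and put $z_n=n^{-5}e^{n-\psi(n)}$. Thus $z_n\le e^n$ and $z_nP(X^*>n)\le Cn^{-5}$. We claim that

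$$Q\Big(T_n<\infty,\ \sup_{t<T_n}Z_t\le z_n\Big)\le Cn^{-2}. \tag{19}$$

By (3), it is enough to bound $Q(E)$, where

$$E=\{T_n<\infty,\ e^{-n}\le Z_t\le z_n\text{ for all }t<T_n\}\in\mathcal F_{T_n}.$$

On $E$ we have $M_t\ge L_t\ge-n$ for $t<T_n$. We may assume $n\ge2$.

*Case $p=0$.* On $E$ we have $X_{T_n-}\ge-n$. Hence $\lambda\Delta M_{T_n}+q(\Delta M_{T_n})^2\le2X^*$, and so $Z_{T_n}\le Cz_nX^*$. Since $\Psi$ decays exponentially,

$$Q(E)\le Cz_nE[X^*;X^*>n]\le Cz_n\big(n^2P(X^*>n)+e^{-cn^2}\big)\le Cn^{-2}.$$

*Case $p>0$.* Let $S=\inf\{t:p\langle M^d\rangle_t\ge3n\}$, a predictable time. We cover $E$ by three parts.

- The part on which $\Delta M_{T_n}\le n^3$ has $Q$-probability at most $(1+n^3)z_nP(X^*>n)\le Cn^{-2}$.
- A jump larger than $n^3$ occurs strictly before $S$ with $Q$-probability at most $E_Q[((1+x)1_{\{x>n^3\}}*\nu)_{S-}]\le6n^{-2}/p$.
- The part on which $S\le T_n$ lies in $E'=\{S<\infty,\ e^{-n}\le Z_{S-}\le z_n\}\in\mathcal F_{S-}$. On $E'$ we have $X_S\ge3n-(n+1)>n$. Hence $Q(E')=E[Z_{S-};E']\le z_nP(X^*>n)$.

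This proves (19). Together with Proposition 8, it gives

$$Q\big(X^*>n,\ \xi_n>\psi(n)+2n^{2/5}\big)\le Cn^{-2}.$$

Consequently

$$Q(X^*>n_1)\le C/n_0+Q\big(\xi_n\le\psi(n)+2n^{2/5}\text{ for }n_0\le n\le n_1\big).$$

By Lemma 7, $Q(X^*>n)\to0$ uniformly in $M$. Using Proposition 8 once more,

$$Q(\sup L>z)\le Q(X^*>n)+Cn^{-2}+Q(n-\xi_n+n^{2/5}>z).$$

Since $E_Q\xi_n^2\le Cn$, the right side is uniformly small if we choose first $n$ and then $z$ large. Lemma 4 completes the proof. ∎

## 7. Necessity in Theorem 3

Let $\Psi=\bar F$ or $\Psi=1/\Phi$, and put $\psi(t)=t+\log\Psi(t)$. Assume that $I_\sigma(\psi)<\infty$. By Lemma 6(i), $\psi_*(t)/\sqrt t\to\infty$, so $\Psi>0$ everywhere. The same lemma shows that almost surely

$$\sigma B_u+u^{2/5}\le\psi(u)\quad\text{for all large }u. \tag{20}$$

Define

$$\Theta(u)=\Psi(\lfloor u\rfloor+2)/(1+u)^2 .$$

This function is positive, nonincreasing and right-continuous. We construct a counterexample with $P(X^*>u)\le C\Theta(u)$.

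**The model.** If $\kappa_c=1$ and $\sigma=\sigma_c$, take $M=\sqrt2\,W$, with $W$ a Brownian motion. Otherwise $\kappa_d=1$ and $\sigma=\sigma_d$. In that case let $M$ be the compensated Poisson integral with jump size $a_t$ and jump rate $1/h(a_t)$. Here $a_t=a$ if $a\ne0$, and $a_t=e^{-t}$ if $a=0$.

In each case $M\in\mathcal M_a$, $Z$ is a positive martingale, and direct computation gives

$$\langle M\rangle_t\le Ct,\qquad E\sqrt{Z_t}\le e^{-ct}. \tag{21}$$

On the canonical space, before completing the filtration, let $Q$ have density $Z_t$ on each $\mathcal F_t$. Under $Q$, either $W$ has drift $\sqrt2$ or the jump rate is $(1+a_t)/h(a_t)$. So $(X,L)$ has independent increments, and its oscillations over unit intervals have bounded moments of every order. The definitions of $\kappa$ and $\sigma$ give

$$E_QL_t=t,\qquad E_QX_t=t+O(1),\qquad \operatorname{Var}_Q(X_t-L_t)=\sigma^2t+O(1).$$

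By Rosenthal's inequality and the Borel–Cantelli lemma, $Q$-a.s. for all large $t$ and all $s\le t$,

$$|X_t-X_s-(t-s)|\le t^{1/50}(1+\sqrt{t-s}).$$

Hence $X_t^*=\sup_{s\le t}X_s$ satisfies $X^*_t-X_t=O(t^{1/25})$ and $X_t^*=t+o(t^{2/3})$. Applying (13) to the centred sequence $X_n-L_n$ gives, on an extension, a Brownian motion $B$ with

$$X_t-L_t=\sigma B_t+o(t^{2/5}).$$

Let $\delta>0$ be a strict upper bound for the jumps of $X$, and put $u_t=\lfloor X^*_t+\delta\rfloor+2$. By (12), $u_t-L_t=\sigma B(u_t)+o(u_t^{2/5})$. So by (20), for all large $t$,

$$\log\big(Z_t\Theta(X_t^*+\delta)\big)\ge L_t-u_t+\psi(u_t)-2\log u_t\ge0 .$$

Thus $\inf_tZ_t\Theta(X_t^*+\delta)>0$ $Q$-a.s. For sufficiently small $\epsilon\in(0,\Theta(\delta))$, the stopping time

$$\tau=\inf\{t:Z_t\Theta(X_t^*+\delta)<\epsilon\}$$

is positive and satisfies $Q(\tau=\infty)>0$.

**The stopped martingale.** Before $\tau$ we have $Z\ge\epsilon/\Theta(0)$. By (21), $P(\tau>t)\le Ce^{-ct}$. So $\tau$ is $P$-a.s. finite, and $M^\tau$ is a martingale bounded in $L^2$. On the other hand,

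$$E[Z_t;\tau>t]=Q(\tau>t)\ge Q(\tau=\infty)>0 .$$

Hence $Z^\tau$ is not UI.

If $X_\tau^*>u$, there is a $t<\tau$ with $X_t^*+\delta\ge u$. At that time $Z_t\ge\epsilon/\Theta(u)$. The maximal inequality for $Z$ gives

$$P(X^*_\tau>u)\le\Theta(u)/\epsilon .$$

In case (a), we have $\Theta\le\bar F$, so Lemma 5 applies. In case (b),

$$E\Phi(X_\tau^*)\le\Phi(0)+\sum_{n\ge0}\Phi(n+1)\Theta(n)/\epsilon<\infty .$$

This completes the proof of Theorem 3. ∎

## 8. Remarks

**Finite horizons.** Every counterexample above is constant after an a.s. finite time. The time change $t\mapsto t/(1-t)$ turns its exponential into a strict local martingale on $[0,1]$. So the same criteria are exact for the martingale property on a finite horizon.

**Kazamaki's terminal-value form.** Take $X=M$, and let $\Phi$ in Theorem 3(b) be convex. If $M$ is a uniformly integrable martingale, Doob's inequality gives $P(\sup M>t)\le E\Phi(M_\infty)/\Phi(t)$. This is the only hypothesis used in Section 6. The counterexample of Section 7 is bounded in $L^2$. So, among uniformly integrable martingales $M$, Theorem 3(b) also holds with $E\Phi(M_\infty)$ in place of $E\Phi(\sup M)$.

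**The Krylov–Sokol condition.** Suppose that $\liminf_{\epsilon\downarrow0}\epsilon\log Ee^{(1-\epsilon)\kappa X^*}<\infty$. Markov's inequality at $t=\epsilon^{-2}$ gives $\kappa t+\log\bar F(t)\le C\sqrt t$ along a sequence tending to infinity. The test then diverges, by Lemma 6(i). This recovers the quadratic-variation criteria of [9] and [18], and extends them to every $a>-1$ and every functional (2).

**The moment assumption when $p=0$.** Take $X=[M]$. In stage $k$, run a compensated Poisson process with jump size $x_k\geq1$ and rate $1/x_k$. Pass to stage $k+1$ at its first jump, and stop if there is no jump within time $k$.

Under the changed measure, stage $k$ succeeds with probability at least $1-e^{-k}$. Under $P$, it succeeds with probability at most $k/x_k$. Put $w_k=\sum_{j\le k}x_j^2$, and choose $x_{k+1}\ge(k+1)e^{w_k^2}$. Then $Z$ is not UI, although $P([M]_\infty>w_k)\le e^{-w_k^2}$ makes the test diverge.
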